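\documentclass{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\RR}{\mathbb R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\dg}{|_{\mathrm{diag}}}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Exact recovery by convex lifting in the Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
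Alberti, Petit and Sanna proposed to reconstruct a Schr\"odinger potential from boundary measurements by lifting it to a rank-one operator and minimizing a nuclear norm. Their recovery theorems assume a non-degenerate source condition, whose validity they left open. We show that this condition is false in general. For common finite-dimensional spaces of potentials it fails for almost every unknown once many measurements are used, and for some unknowns it fails for every choice of measurements. We then show that it holds unconditionally if the lifted variable is normalized and measured in a norm built from a Carleman weight. In every dimension $d\ge2$, every potential in a given ball of any finite-dimensional subspace of $L^\infty$ is recovered exactly by one convex problem, either from one suitable measurement or from finitely many prescribed ones. With noisy data, the solution still has rank one and its error is linear in the noise. In dimensions two and three, infinitely many measurements allow the same method to recover every potential in a ball of $L^\infty$.
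\end{abstract}

{\bf Keywords:} Calder\'on problem, convex lifting, nuclear norm, source condition, Carleman estimates.

\section{Introduction}

\subsection{The Calder\'on problem and its lifting}
Let $\Omega\subset\RR^d$, $d\ge2$, be a bounded Lipschitz domain. The Calder\'on problem \cite{Cal}, in its Schr\"odinger form, asks for a potential $q^\dagger$ given the Cauchy data $(u|_{\partial\Omega},\partial_\nu u)$ of solutions to
\begin{equation}\label{schr}
-\Delta u+q^\dagger u=0\qquad\text{in }\Omega.
\end{equation}
The data depend nonlinearly on $q^\dagger$, so that standard iterative methods are guaranteed to converge only from a good initial guess.

Alberti, Petit and Sanna \cite{APS} remove the nonlinearity by taking the product $u(x)q^\dagger(y)$ as the unknown. Equation \eqref{schr} becomes linear, and the requirement that the unknown has rank one is relaxed to the minimization of its nuclear norm. For $q^\dagger$ in a finite-dimensional space $\cW$, they prove exact and robust recovery \emph{under the assumption} that a non-degenerate source condition (NDSC) holds. They verify this condition for a model with internal data and potentials of small oscillation. For boundary data they leave it open, and expect that additional measurements make it easier to satisfy. They also ask whether one can dispense with the knowledge of $\int_\Omega q^\dagger$, and whether finitely many Cauchy data determine the potential when the Dirichlet problem is not well posed.

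\subsection{Previous works}
Bounded potentials are determined by the full Cauchy data, see \cite{SU} for $d\ge3$ and \cite{Buk,BIY} for $d=2$. For finite-dimensional unknowns, Lipschitz stability goes back to \cite{AV}, and finitely many measurements suffice \cite{AS19,Har19,AS22}. Their number is estimated in \cite{AAFS}. Identifiability from few random measurements, even from a single random excitation, was obtained recently in \cite{APSS,single}.

Among reconstruction methods, the closest to ours is that of Alberti and Santacesaria \cite{AS19}. For $d\ge3$, they use complex geometrical optics solutions to turn the problem into a contraction, with a family of boundary data that depend on the unknown. Carleman weights are the basis of Klibanov's convexification method, see e.g.\ \cite{KLZ}. Harrach \cite{Har23} found an exact semidefinite formulation for piecewise constant conductivities, which was extended to electrode measurements of separated inclusions in \cite{ZZH}. These two works rely on monotonicity and on the piecewise constant structure. The solver of \cite{Har26} combines semidefinite programs with a global search.

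Lifting methods became widely used through phase retrieval \cite{CSV}, and have been applied to seismic imaging in \cite{FD}. For finite-dimensional quadratic programs, Cifuentes, Agarwal, Parrilo and Thomas \cite{CAPT} give conditions under which a lifted relaxation remains exact near a parameter at which it is exact. We know of no work that proves or disproves the source condition of \cite{APS} for boundary data.

\subsection{Contributions}
We answer the question of \cite{APS} in the negative for their convex problem, and in the positive for a weighted version of it.

\paragraph{The original condition fails.} Suppose, for instance, that $\cW$ contains a nonzero compactly supported function with zero mean. For every $q^\dagger$ outside a proper subspace of $\cW$, the true lifted variable is not a minimizer once the number of measurements is large. There are also potentials for which it is not a minimizer for any choice of boundary data (Theorem~\ref{thm:fail}). Hence the convex problem itself has to be changed.

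\paragraph{A weighted condition always holds.} Let $\cW\subset L^\infty(\Omega)$ be any finite-dimensional space and let $R>0$. We construct a harmonic function $h$ and a weighted $L^2$ norm, depending only on $\Omega$, $\cW$ and $R$, and use the lifted variable $(1,u-h)\otimes(1,q^\dagger)$. For every $q^\dagger\in\cW$ with $\|q^\dagger\|_{L^\infty}\le R$, the NDSC then holds with a single, suitably chosen, real solution $u$ (Theorem~\ref{thm:one}). If the Dirichlet data are prescribed independently of $q^\dagger$, finitely many of them suffice, and the convex problem selects a suitable combination by itself (Theorem~\ref{thm:many}). With noise, the error is linear and the minimizers have rank exactly one, which the robustness result of \cite{APS} does not provide. We do not need $\int_\Omega q^\dagger$, the continuity of the potentials, or any assumption on Dirichlet eigenvalues.

\paragraph{Infinite-dimensional unknowns.} With countably many solutions, one nuclear norm problem recovers every potential in a given ball of $L^\infty(\Omega)$ if $d\le3$, and in a given ball of $H^m(\Omega)$, $m>d/2$, if $d\ge4$ (Theorem~\ref{thm:inf}).

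\medskip
The proofs have two ingredients. The first is a local exactness result for nuclear norm minimization, in the spirit of \cite{CAPT}. The second is a choice of norms for which the whole ball of potentials lies in this local regime. The idea of weakening the nonlinearity by a large parameter is that of \cite{SU,AS19,KLZ}. Here we need a single weight and a single solution, and in the plane we obtain them from Runge's theorem instead of the stationary phase method.

\paragraph{Plan of the paper.} Section~\ref{sec:abs} contains the abstract recovery results, and Section~\ref{sec:weights} the construction of the weights. Finite-dimensional and infinite-dimensional unknowns are treated in Sections~\ref{sec:cal} and~\ref{sec:inf}. Section~\ref{sec:concl} lists what remains open. An approximation lemma is proved in Appendix~\ref{app}.

\section{Nuclear norm minimization for normalized rank-one operators}\label{sec:abs}

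\subsection{Setting}
Let $X,Y$ be real separable Hilbert spaces. We write $a\otimes b$ for the operator $\langle a,\cdot\rangle b$ and $\|\cdot\|_*$ for the nuclear norm. Let $\cE$ be the space of nuclear operators from $\RR\times X$ to $\RR\times Y$. Its dual is the space of bounded operators, through $\langle H,F\rangle=\operatorname{tr}(H^*F)$. An element of $\cE$ has four blocks $t\in\RR$, $p\in Y$, $r\in X$ and $Z\colon X\to Y$, which we arrange as follows:
\[
F=\blk tprZ,\qquad (s,a)\otimes(s',b)=\blk{ss'}{sb}{s'a}{a\otimes b}.
\]
Let $\cE_0$ and $\cE_1$ be the subsets where $t=0$ and $t=1$. The rank-one elements of $\cE_1$ are the operators
\[
L(r,p):=(1,r)\otimes(1,p),\qquad \|L(r,p)\|_*=\sqrt{1+\|r\|^2}\,\sqrt{1+\|p\|^2}.
\]

Fix an unknown $F^\dagger=L(r^\dagger,q^\dagger)$. Let $U$ and $Q$ be the unit vectors in the directions of $(1,r^\dagger)$ and $(1,q^\dagger)$, and put $G^\perp:=P_{Q^\perp}GP_{U^\perp}$, where $P$ denotes orthogonal projection. Let $\Psi$ be a bounded linear map from $\cE$ to a Hilbert space $\cH$, and set $\Phi F:=(t,\Psi F)$. As in \cite[Section 3]{APS}, the non-degenerate source condition reads
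\begin{equation}\tag{NDSC}\label{ndsc}
U\otimes Q+W\in\operatorname{Im}(\Phi^*)\quad\text{for some $W$ with }WU=0,\ W^*Q=0,\ \|W\|<1.
\end{equation}
We use two assumptions on $\Psi$:
\begin{align}
\|p\|+\|r\|&\le3\big(\|Z\|_*+\|\Psi G\|\big)&&\text{for all }G=\blk0prZ\in\cE_0,\tag{A1}\label{A1}\\
\|\Psi((0,a)\otimes b)\|&\le\|a\|\,\|b\|&&\text{for all }a\in X,\ b\in\RR\times Y.\tag{A2}\label{A2}
\end{align}
Noisy data are handled with an exact penalty, as in \cite{BO}. For $z\in\cH$ we put
\[
J_z(F):=\|F\|_*+\tfrac12\|\Psi F-z\|,\qquad F\in\cE_1.
\]
Throughout the paper, $\rho:=1/20$.

\subsection{Exact and robust recovery}
\begin{proposition}\label{prop:abs}
Assume \eqref{A1} and $\|r^\dagger\|,\|q^\dagger\|\le\rho$. Let $z=\Psi F^\dagger$.
\begin{enumerate}
\item The condition \eqref{ndsc} holds with $\|W\|\le1/4$.
\item The operator $F^\dagger$ is the unique minimizer of $J_z$. In particular, it is the unique minimizer of $\|F\|_*$ over $\{F\in\cE_1:\Psi F=z\}$.
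\item For every $z'\in\cH$, every minimizer $F'$ of $J_{z'}$ satisfies $\|F'-F^\dagger\|_*\le24\|z'-z\|$.
\end{enumerate}
\end{proposition}

The proof rests on the following estimate.

\begin{lemma}\label{lem:point}
Let $\|r^\dagger\|,\|q^\dagger\|\le\rho$. Suppose that $G\in\cE_0$ and $e\ge0$ satisfy $\|p\|+\|r\|\le3(\|Z\|_*+e)$, where $p,r,Z$ are the blocks of $G$. Then
\begin{align}
|\langle GU,Q\rangle|&\le\tfrac14\big(\|G^\perp\|_*+e\big),\label{nsp}\\
\|F^\dagger+G\|_*+\tfrac12e&\ge\|F^\dagger\|_*+\tfrac1{24}\|G\|_*.\label{sharp}
\end{align}
\end{lemma}
\begin{proof}
Put $\alpha=\|(1,r^\dagger)\|$, $\beta=\|(1,q^\dagger)\|$, $n=\|G^\perp\|_*$ and $s=\|p\|+\|r\|$. Note that $\alpha,\beta\ge1$ and $\alpha\beta\le1.01$. With $E=Z-r^\dagger\otimes p-r\otimes q^\dagger$ we have
\begin{equation}\label{dec}
G=(1,r^\dagger)\otimes(0,p)+(0,r)\otimes(1,q^\dagger)+\blk000E.
\end{equation}
The maps $\iota a=(-\langle a,r^\dagger\rangle,a)$ and $\jmath b=(-\langle b,q^\dagger\rangle,b)$ take values in $U^\perp$ and $Q^\perp$, and their norms are at most $\alpha$ and $\beta$. By \eqref{dec}, $E=\jmath^*G\iota=\jmath^*G^\perp\iota$, so $\|E\|_*\le1.01\,n$. The hypothesis gives $s\le3(1.01\,n+\rho s+e)$, whence $s\le4(n+e)$. Using \eqref{dec} again,
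\[
|\langle GU,Q\rangle|=\Big|\frac\alpha\beta\langle p,q^\dagger\rangle+\frac\beta\alpha\langle r,r^\dagger\rangle+\frac{\langle Er^\dagger,q^\dagger\rangle}{\alpha\beta}\Big|\le1.01(\rho s+\rho^2n)\le\tfrac14(n+e),
\]
and $\|G\|_*\le1.01(s+n)\le6(n+e)$. Finally, deleting off-diagonal blocks does not increase the nuclear norm, so $\|F^\dagger+G\|_*\ge\|F^\dagger\|_*+\langle GU,Q\rangle+n$. Therefore
\[
\|F^\dagger+G\|_*+\tfrac12e-\|F^\dagger\|_*\ge\tfrac14(n+e)\ge\tfrac1{24}\|G\|_*.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:abs}]
By \eqref{A1}, the lemma applies to every $G\in\cE_0$ with $e=\|\Psi G\|$. By \eqref{nsp} and the Hahn--Banach theorem in $\cE\times\cH$, there are $\lambda\in\cH$ and an operator $W_0$ with $\|W_0\|\le1/4$ such that
\[
\langle GU,Q\rangle=\langle\lambda,\Psi G\rangle-\langle W_0,G^\perp\rangle,\qquad G\in\cE_0.
\]
Let $W=W_0^\perp$. The functional $U\otimes Q+W-\Psi^*\lambda$ vanishes on $\cE_0$, so it is a multiple of $F\mapsto t$. This proves (i).

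Inequality \eqref{sharp} says that $J_z(F)\ge J_z(F^\dagger)+\frac1{24}\|F-F^\dagger\|_*$ on $\cE_1$, which gives (ii). Since $|J_z-J_{z'}|\le\frac12\|z'-z\|$, we have $J_z(F')\le J_z(F^\dagger)+\|z'-z\|$, and (iii) follows.
\end{proof}

Under \eqref{A2} the relaxation is tight for arbitrary data.

\begin{proposition}\label{prop:rank}
Assume \eqref{A2} and $\dim Y<\infty$. For every $z\in\cH$, the functional $J_z$ has a minimizer, and every minimizer has rank one.
\end{proposition}
\begin{proof}
The nuclear and Hilbert--Schmidt norms are equivalent on $\cE$, and $J_z$ is convex, continuous and coercive. Thus a minimizer $F$ exists. Let $F=\sum_j\sigma_ja_j\otimes b_j$ be its singular value decomposition, and suppose that $\sigma_1\ge\sigma_2>0$. Choose a unit vector $c\in\RR^2$ such that $a=c_1a_1+c_2a_2$ has zero first coordinate, and put $b=c_1b_1+c_2b_2$. Then $F'=F-\sigma_2\,a\otimes b\in\cE_1$. The matrix $\operatorname{diag}(\sigma_1,\sigma_2)-\sigma_2cc^T$ is positive semidefinite, so $\|F'\|_*=\|F\|_*-\sigma_2$. By \eqref{A2}, $J_z(F')\le J_z(F)-\sigma_2/2$, a contradiction.
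\end{proof}

\section{Carleman weights}\label{sec:weights}
Fix a cube $B=(-\ell,\ell)^d$ containing $\overline\Omega$. Functions are real-valued, except for some auxiliary functions in the proof of Proposition~\ref{prop:key}.

\begin{definition}
Let $\gamma>0$. A function $\varphi\in C^\infty(\RR^d)$ is a \emph{$\gamma$-weight} if
\begin{equation}\label{carl}
\|e^{\pm\varphi}\xi\|_{L^2}\le\gamma\|e^{\pm\varphi}\Delta\xi\|_{L^s},\qquad\xi\in C_c^\infty(B),
\end{equation}
holds with both signs for $s=2$, and also for $s=1$ if $d\le3$.
\end{definition}

By mollification, \eqref{carl} extends to all $\xi\in L^2(\RR^d)$ supported in $\overline\Omega$ with $\Delta\xi\in L^s(\RR^d)$. The case $s=1$ is used only in Section~\ref{sec:inf}. We record the usual consequence of \eqref{carl} by duality.

\begin{lemma}\label{lem:solve}
Let $\varphi$ be a $\gamma$-weight, let $\|q\|_{L^\infty(\Omega)}\le1/(2\gamma)$, and fix a sign. For every $y\in L^2(\Omega)$ there is $\lambda\in H^2(\Omega)$ with $(\Delta-q)\lambda=y$ in $\Omega$ and
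\[
\|e^{\pm\varphi}\lambda\|_{L^2(\Omega)}\le2\gamma\|e^{\pm\varphi}y\|_{L^2(\Omega)},\qquad\|\lambda\|_{H^2(\Omega)}\le C(\Omega,B,\varphi,\gamma)\|y\|_{L^2(\Omega)}.
\]
\end{lemma}
\begin{proof}
Extend $q$ and $y$ by zero. By \eqref{carl}, $\|e^{\mp\varphi}\xi\|_{L^2}\le2\gamma\|e^{\mp\varphi}(\Delta-q)\xi\|_{L^2}$ on $C_c^\infty(B)$. Hence the functional $e^{\mp\varphi}(\Delta-q)\xi\mapsto\int y\xi$ has norm at most $2\gamma\|e^{\pm\varphi}y\|_{L^2}$. Represent it by $\mu\in L^2(B)$ with the same bound and put $\lambda=e^{\mp\varphi}\mu$. This solves the equation in $B$, and interior regularity gives the $H^2(\Omega)$ bound.
\end{proof}

The main result of this section provides weights with arbitrarily small $\gamma$, together with one harmonic function $h$ that detects every element of $\cW$. The essential point is that $M$ does not depend on $\gamma$.

\begin{proposition}\label{prop:key}
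Let $\cW\subset L^2(\Omega)$ be finite-dimensional. There is $M>0$ with the following property. For every $\gamma>0$ there are a $\gamma$-weight $\varphi$ and finitely many real harmonic functions $h,v_1,v_2,\dots$ on $\RR^d$ such that $|h|\le e^\varphi$ and $|v_l|\le e^{-\varphi}$ in $\Omega$, and
\begin{equation}\label{detect}
\|p\|_{L^2(\Omega)}\le M\max_l\Big|\int_\Omega p\,h\,v_l\Big|,\qquad p\in\cW.
\end{equation}
\end{proposition}

\begin{proof}[Proof for $d\ge3$]
Write $x=(x_1,x')$ and take $\varphi=\tau x_1$ with $\tau$ large.

\emph{Step 1: the Carleman estimate.} We use H\"ahner's shifted lattice \cite{Hah}. For real $\tau\ne0$ and $\chi=e^{-\tau x_1}\xi$, we have $e^{-\tau x_1}\Delta\xi=(\Delta+2\tau\partial_1+\tau^2)\chi$. Expand $\chi$ in the orthogonal basis $e^{i\eta_1x_1}$, $\eta_1\in\frac\pi\ell(\mathbb Z+\frac12)$, of $L^2(-\ell,\ell)$, and take the Fourier transform in $x'$. The operator becomes multiplication by $m(\eta)=\tau^2-|\eta|^2+2i\tau\eta_1$. Since $|m|\ge\pi|\tau|/\ell$, we get \eqref{carl} for $s=2$ with constant $\ell/(\pi|\tau|)$.

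If $d=3$, then
\[
\int_{\RR^2}\frac{d\eta'}{|m(\eta)|^2}=\pi\int_{\eta_1^2-\tau^2}^\infty\frac{dy}{y^2+4\tau^2\eta_1^2}.
\]
This is always at most $\pi^2/(2|\tau\eta_1|)$, and it is at most $4\pi/(3\eta_1^2)$ when $|\eta_1|\ge2|\tau|$. The sum over $\eta_1$ is therefore $O(|\tau|^{-1}\log|\tau|)$. As $|m\hat\chi|\le C\|e^{-\tau x_1}\Delta\xi\|_{L^1}$, Plancherel's theorem gives \eqref{carl} for $s=1$ with a constant tending to zero.

\emph{Step 2: the harmonic functions.} For $k=(k_1,k')\in\RR^d$ let $e_k(x)=e^{k_1x_1+ik'\cdot x'}$. The function $k\mapsto\int_\Omega pe_k$ extends to an entire function on $\mathbb C^d$. If it vanishes on the open set $\{|k_1|<|k'|\}$, it vanishes identically and $p=0$. Hence there are finitely many points $k^l$ in this set such that $p\mapsto(\int_\Omega pe_{k^l})_l$ is injective on $\cW$. Since $d-1\ge2$, there are unit vectors $\theta_l\in\RR^{d-1}$ with $\theta_l\cdot(k^l)'=k^l_1$. Let $S$ be the set of all $\pm\theta_l$, let $\zeta_l=\tau\theta_l-(k^l)'$, and define the harmonic functions
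\[
h=\frac{e^{\tau x_1}}{|S|}\sum_{\theta\in S}e^{i\tau\theta\cdot x'},\qquad V_l=e^{-|\zeta_l|x_1-i\zeta_l\cdot x'}.
\]
The function $h$ is real and $|h|\le e^\varphi$. The difference $\tau-|\zeta_l|$ is bounded by $|k^l|$ and tends to $k_1^l$ as $\tau\to\infty$. Thus $|V_l|\le C_0e^{-\varphi}$ in $\Omega$ with $C_0$ independent of $\tau$. By the Riemann--Lebesgue lemma,
\[
\int_\Omega phV_l=\frac1{|S|}\sum_{\theta\in S}\int_\Omega p\,e^{(\tau-|\zeta_l|)x_1+i(k^l)'\cdot x'}e^{i\tau(\theta-\theta_l)\cdot x'}\longrightarrow\frac1{|S|}\int_\Omega pe_{k^l},
\]
uniformly on the unit sphere of $\cW$. So the real and imaginary parts of the functions $V_l/C_0$ satisfy \eqref{detect} for all large $\tau$, with a fixed $M$.
\end{proof}

In the plane we use a holomorphic phase, and factorize the conjugated Laplacian as in Bukhgeim's method \cite{Buk}, see also \cite{IUY}. The phase is chosen differently: its imaginary part is almost locally constant on most of $B$, and grows fast across thin strips.

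\begin{proof}[Proof for $d=2$]
Identify $x\in\RR^2$ with $z=x_1+ix_2$.

\emph{Step 1: choice of $M$.} Let $\omega_1,\dots,\omega_m$ be a basis of $\cW$. These functions are linearly independent on the set of their common Lebesgue points, so there are such points $z_1,\dots,z_m\in\Omega$ with $\det(\omega_j(z_l))\ne0$. Choose polynomials $b_l(z)$ with $|b_l|\le1$ in $B$, $b_l(z_l)>0$, and $b_l(z_j)=0$ for $j\ne l$. Let $A\subset\Omega$ be the union of the open squares of side $a$ centered at the $z_j$. As $a\to0$, we have $a^{-2}\int_A\omega_j\Re b_l\to\omega_j(z_l)b_l(z_l)$. We can therefore fix $a$ and $M$ such that
\begin{equation}\label{A}
\|p\|_{L^2(\Omega)}\le\frac M2\max_l\Big|\int_Ap\Re b_l\Big|,\qquad p\in\cW.
\end{equation}

\emph{Step 2: the phase.} Let $\varepsilon>0$. Choose finitely many disjoint closed intervals $I_j\subset[-\ell,\ell]$ of positive length, such that every point of $[-\ell,\ell]$ is within distance $\varepsilon$ of one of them and the set $\Gamma=\bigcup_j[-2\ell,2\ell]\times I_j$ has area at most $\varepsilon$. Choose finite unions of pairwise disjoint closed squares $K_1\subset A\setminus\Gamma$ and $K_0\subset B\setminus(\overline A\cup\Gamma)$ with $|B\setminus(K_0\cup K_1)|\le2\varepsilon$. The compact set $\Gamma\cup K_0\cup K_1$ is a finite disjoint union of closed rectangles, so its complement is connected. By Runge's theorem there are polynomials $P_n=\varphi_n+i\psi_n$ with
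\[
|P_n-nz|\le\tfrac1n\ \text{ on }\Gamma,\qquad|P_n|\le\tfrac1n\ \text{ on }K_1,\qquad|P_n-\tfrac{i\pi}2|\le\tfrac1n\ \text{ on }K_0.
\]
Take $\varphi=\varphi_n$, $h=\Re e^{P_n}$ and $v_l=\Re(b_le^{-P_n})$. The pointwise bounds hold. The product $hv_l=\cos\psi_n\Re(b_le^{-i\psi_n})$ is bounded by $1$ in $B$, and converges to $\mathbf 1_A\Re b_l$ uniformly on $K_0\cup K_1$. Hence $\|hv_l-\mathbf 1_A\Re b_l\|_{L^2(\Omega)}\le1/M$ if $\varepsilon$ is small and $n$ is large. Together with \eqref{A}, this gives \eqref{detect}.

\emph{Step 3: the Carleman estimate.} Below, $C$ depends only on $\ell$. Let $\xi_n\in C_c^\infty(B)$ be any sequence with $\|e^{-\varphi_n}\Delta\xi_n\|_{L^1}=1$. Put $\chi_n=e^{-P_n}\xi_n$ and $g_n=e^{-\overline{P_n}}\bar\partial\xi_n$. Then
\[
4\partial g_n=e^{-\overline{P_n}}\Delta\xi_n,\qquad\bar\partial\chi_n=e^{-2i\psi_n}g_n.
\]
We have $g_n=(\pi\bar z)^{-1}*\partial g_n$, and the kernel is locally in $L^{3/2}$. By Young's inequality and the Kolmogorov--Riesz criterion, $(g_n)$ is bounded by $C$ and relatively compact in $L^{3/2}(B)$. The Calder\'on--Zygmund inequality gives $\|\nabla\chi_n\|_{L^{3/2}}\le C$. Every subsequence thus has a further subsequence along which $g_n$ converges in $L^{3/2}$, and $\chi_n\to\chi$ weakly in $W^{1,3/2}(\RR^2)$ and strongly in $L^2$.

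On $\Gamma$, the difference $e^{-2i\psi_n}-e^{-2inx_2}$ tends to zero uniformly. By the Riemann--Lebesgue lemma, $\bar\partial\chi=0$ in the interior of $\Gamma$. So $\chi$ is holomorphic in each strip and vanishes near its ends, which lie outside $\overline B$. Therefore $\chi=0$ on $\Gamma$. The Poincar\'e inequality on vertical segments gives $\|\chi\|_{L^{3/2}}\le C\varepsilon$, while $\|\chi\|_{L^6}\le C$ by the Sobolev inequality. Interpolating, $\|\chi\|_{L^2}\le C\varepsilon^{2/3}$. We have shown that
\[
\limsup_{n\to\infty}\|e^{-\varphi_n}\xi_n\|_{L^2}\le C\varepsilon^{2/3}.
\]
Since $(\xi_n)$ was arbitrary, the same bound holds for the upper limit of the best constants in \eqref{carl} with $s=1$ and the minus sign. Replacing $P_n$ by $-P_n$ gives the other sign, and the case $s=2$ follows from the Cauchy--Schwarz inequality. It remains to take $\varepsilon$ small and then $n$ large.
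\end{proof}

\section{The Calder\'on problem}\label{sec:cal}

\subsection{Problem formulation}
Let $\cV:=\{\lambda\in H^1(\Omega):\Delta\lambda\in L^2(\Omega)\}$. Every $u\in\cV$ has Cauchy data $f=u|_{\partial\Omega}\in H^{1/2}(\partial\Omega)$ and $g=\partial_\nu u\in H^{-1/2}(\partial\Omega)$, and Green's formula reads
\begin{equation}\label{green}
\int_\Omega(\lambda\Delta u-u\Delta\lambda)=\langle g,\lambda\rangle-\langle\partial_\nu\lambda,f\rangle,\qquad\lambda\in\cV.
\end{equation}
Given a sequence $(f_i)_{i\ge1}$ whose span is dense in $H^{1/2}(\partial\Omega)$, and $q\in L^\infty(\Omega)$, we put
\[
\cS_N(q):=\big\{u\in H^1(\Omega):\Delta u=qu,\ u|_{\partial\Omega}\in\operatorname{span}\{f_1,\dots,f_N\}\big\}.
\]
This space is finite-dimensional. The measurements are the space $\cC_N(q^\dagger)$ of Cauchy data of the elements of $\cS_N(q^\dagger)$. If $0$ is not a Dirichlet eigenvalue of $-\Delta+q^\dagger$, it is spanned by the $N$ pairs $(f_i,\Lambda_{q^\dagger}f_i)$, where $\Lambda_{q^\dagger}$ is the Dirichlet-to-Neumann map.

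\subsection{Failure of the unweighted relaxation}
In this subsection only, we work in the setting of \cite[Section 5]{APS}. The finite-dimensional space $\cW\subset C(\overline\Omega)$ carries the $L^2$ norm. The unknown $q^\dagger\in\cW$ has nonzero integral, and $0$ is not a Dirichlet eigenvalue of $-\Delta+q^\dagger$. The data $f_i$ are bounded and nonzero, $u_i^\dagger$ are the corresponding solutions, and $F_i^\dagger=u_i^\dagger\otimes q^\dagger$. For $F_i\in H^1(\Omega;\cW)$, let $u_{F_i}$ solve $\Delta u_{F_i}(x)=F_i(x,x)$ with boundary values $f_i$. The convex problem of \cite{APS} is
\begin{equation}\tag{$\mathcal P_{\mathrm{APS}}$}\label{Paps}
\min_{F\in H^1(\Omega;\cW)^N}\sum_{i=1}^N\|F_i\|_*\quad\text{s.t.}\quad
\left\{\begin{aligned}
&\partial_\nu u_{F_i}=\Lambda_{q^\dagger}f_i,\\
&\textstyle\int_\Omega F_i(\cdot,y)\,dy=\big[\int_\Omega q^\dagger\big]u_{F_i},\\
&f_jF_i=f_iF_j\ \text{ on }\partial\Omega.
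\end{aligned}\right.
\end{equation}
Their source condition implies that $F^\dagger=(F_i^\dagger)_i$ is a solution.

Let $\cW_0$ be the space of elements of $\cW$ with zero mean. We call $b\in\cW_0$ \emph{hidden} if there is a Lipschitz map $\pi\colon\overline\Omega\to\cW_0$ that vanishes on $\partial\Omega$ and satisfies $\pi(x)(x)=b(x)$ in $\Omega$. The hidden elements form a subspace $\cW_{\mathrm{hid}}$.

\begin{theorem}\label{thm:fail}
In each of the following cases, $F^\dagger$ is not a solution of \eqref{Paps}, and so the source condition of \cite{APS} fails.
\begin{enumerate}
\item The potential $q^\dagger$ is not orthogonal to $\cW_{\mathrm{hid}}$, the sequence $(f_i)_{i\ge1}$ is an orthonormal basis of $H^{1/2}(\partial\Omega)$, and $N$ is large enough.
\item We have $q^\dagger=\tau q_0$, where $q_0\in\cW$ is positive in $\Omega$ and not orthogonal to $\cW_{\mathrm{hid}}$, and $\tau\ge\tau_0(\Omega,\cW,q_0)$. Here $N\ge1$ and $f_1,\dots,f_N$ are arbitrary.
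\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $-b$ be the orthogonal projection of $q^\dagger$ on $\cW_{\mathrm{hid}}$, so that $\|q^\dagger+b\|_{L^2}<\|q^\dagger\|_{L^2}$. Let $\pi$ be a map associated with $b$, and set $G_i(x)=u_i^\dagger(x)(b-\pi(x))$. Then $G_i(x,x)=0$, $\int_\Omega G_i(\cdot,y)\,dy=0$, and $G_i=f_i\otimes b$ on $\partial\Omega$. Hence $F^\dagger+G$ satisfies the constraints.

Write $\pi=\sum_j\pi_j\otimes\omega_j$ in an orthonormal basis $(\omega_j)$ of $\cW_0$. Testing \eqref{schr} with $\pi_j^2u\in H_0^1(\Omega)$ gives
\[
\int_\Omega|\nabla(\pi_ju)|^2+q^\dagger\pi_j^2u^2=\int_\Omega|\nabla\pi_j|^2u^2 .
\]
So $\sum_j\|\pi_ju\|_{H^1}\le C\|u\|_{L^2}$ for all solutions $u$, where $C$ depends only on $\pi$ and on a lower bound for $q^\dagger$. Consequently,
\begin{equation}\label{gain}
\|F_i^\dagger+G_i\|_*\le\|q^\dagger+b\|_{L^2}\|u_i^\dagger\|_{H^1}+C\|u_i^\dagger\|_{L^2},\qquad\|F_i^\dagger\|_*=\|q^\dagger\|_{L^2}\|u_i^\dagger\|_{H^1}.
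\end{equation}
Since $f_i\rightharpoonup0$, we have $u_i^\dagger\rightharpoonup0$ in $H^1$, and thus $\|u_i^\dagger\|_{L^2}\to0$. By the trace inequality, $\inf_i\|u_i^\dagger\|_{H^1}>0$. It follows that $\sum_{i\le N}(\|F_i^\dagger+G_i\|_*-\|F_i^\dagger\|_*)\to-\infty$.

(ii) Define $b$ and $\pi$ from $q_0$, and perturb $F_i^\dagger$ by $\tau G_i$. As $q^\dagger\ge0$, we obtain as in \eqref{gain}
\[
\tau^{-1}\big(\|F_i^\dagger+\tau G_i\|_*-\|F_i^\dagger\|_*\big)\le-\big(\|q_0\|_{L^2}-\|q_0+b\|_{L^2}\big)\|u_i^\dagger\|_{H^1}+C\|u_i^\dagger\|_{L^2},
\]
with $C$ independent of $\tau$. It suffices to show that $\|u\|_{L^2}/\|u\|_{H^1}\to0$ as $\tau\to\infty$, uniformly over nonzero solutions. Let $\Delta u_n=\tau_nq_0u_n$ with $\|u_n\|_{H^1}=1$ and $\tau_n\to\infty$. Then $q_0u_n\to0$ in $H^{-1}(\Omega)$. As $(u_n)$ is relatively compact in $L^2$ and $q_0>0$, we get $u_n\to0$ in $L^2$.
\end{proof}

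\begin{remark}
Every compactly supported $b\in\cW_0$ is hidden: take $\pi(x)=\chi(x)b$, with a cutoff $\chi$ equal to $1$ on the support of $b$. This covers fine finite element spaces. If $\cW$ consists of Lipschitz functions and the $\omega_j$ have no common zero in $\overline\Omega$, then every $b\in\cW_0$ vanishing on $\partial\Omega$ is hidden, with $\pi(x)=b(x)\sum_j\omega_j(x)\omega_j/\sum_j\omega_j(x)^2$. This covers the polynomials of degree at most $k$ on a ball, for $k\ge3$.

In particular, (i) applies to $\cW=\operatorname{span}\{1,b\}$ and $q^\dagger=1+\varepsilon b$, for any nonzero $b\in C_c^\infty(\Omega)$ with zero mean and any small $\varepsilon\ne0$. Thus no smallness condition on the oscillation of $q^\dagger$, like the one used for internal data in \cite[Section 6]{APS}, can ensure recovery for all large $N$.
\end{remark}

\subsection{Weighted lifting}
From now on, $\cW\subset L^\infty(\Omega)$ is any finite-dimensional space, $R>0$, and $\cW_R:=\{q\in\cW:\|q\|_{L^\infty}\le R\}$. All the objects defined in this subsection depend only on $\Omega$, $\cW$ and $R$.

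\paragraph{The norms.} We take $Y=\cW$ with $\|p\|_\cW:=\rho R^{-1}|\Omega|^{-1/2}\|p\|_{L^2}$, so that $\|q\|_\cW\le\rho$ on $\cW_R$. Fix $K\ge R$ with $\|p\|_{L^\infty}\le K\|p\|_\cW$. Rescale the constant $M$ of Proposition~\ref{prop:key} so that \eqref{detect} holds with $\|p\|_\cW$ on the left. Set
\begin{equation}\label{par}
\kappa:=2MK|\Omega|^{1/2},\qquad\gamma:=\frac1{160K(1+\kappa|\Omega|^{1/2})},
\end{equation}
and let $\varphi,h,v_l$ be given by Proposition~\ref{prop:key} for this $\gamma$. With $w:=\kappa e^{-\varphi}$, we take $X=L^2(\Omega)$ with the first of the two dual norms
\[
\|r\|_X:=\|wr\|_{L^2},\qquad\|\lambda\|_{X'}:=\|\lambda/w\|_{L^2}.
\]
Note that $\|h\|_X\le\kappa|\Omega|^{1/2}$. We give $\cV$ the Hilbert norm
\[
\|\lambda\|_\cV^2:=K^2\|\lambda\|_{X'}^2+\|\Delta\lambda\|_{X'}^2+\varepsilon^2\|\lambda\|_{H^1}^2,
\]
where $\varepsilon>0$ is fixed in Lemma~\ref{lem:A} below, and take $\cH=\cV^*$.

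\paragraph{The constraints.} The restriction to the diagonal of $Z=\sum_ja_j\otimes b_j$ is $Z\dg=\sum_ja_jb_j$. It satisfies $\|Z\dg\|_X\le K\|Z\|_*$. For $F\in\cE$, Cauchy data $(f,g)$ and $\lambda\in\cV$, we define
\[
\langle\Psi F,\lambda\rangle:=\int_\Omega\lambda\,(ph+Z\dg)-\int_\Omega r\Delta\lambda,\qquad
\langle z(f,g),\lambda\rangle:=\langle g,\lambda\rangle-\langle\partial_\nu\lambda,f\rangle+\int_\Omega h\Delta\lambda.
\]
By \eqref{green}, the equation $\Psi F=z(f,g)$ is the weak form of
\[
\Delta(h+r)=ph+Z\dg\ \text{ in }\Omega,\qquad h+r=f,\quad\partial_\nu(h+r)=g\ \text{ on }\partial\Omega.
\]
In particular, if $u^\dagger$ solves \eqref{schr} and has Cauchy data $(f,g)$, then
\[
F^\dagger:=L(u^\dagger-h,q^\dagger)\qquad\text{satisfies}\qquad\Psi F^\dagger=z(f,g).
\]
The lifted variable of \cite{APS} corresponds to $h\otimes p+Z$. The normalization $t=1$ replaces the knowledge of $\int_\Omega q^\dagger$, and the potential is read off as the block $p$.

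\begin{lemma}\label{lem:A}
If $\varepsilon>0$ is small enough, then $\Psi$ satisfies \eqref{A1} and \eqref{A2}.
\end{lemma}
\begin{proof}
For $F=(0,a)\otimes(s,b)$ we have
\[
|\langle\Psi F,\lambda\rangle|\le\|a\|_X\big(K\|b\|_\cW\|\lambda\|_{X'}+|s|\,\|\Delta\lambda\|_{X'}\big)\le\|a\|_X\|(s,b)\|\,\|\lambda\|_\cV,
\]
which is \eqref{A2}. Now let $G\in\cE_0$ have blocks $p,r,Z$, and put $\mu=\|Z\|_*+\|\Psi G\|_{\cV^*}$. Since $|\int_\Omega\lambda Z\dg|\le\|Z\|_*\|\lambda\|_\cV$,
\begin{equation}\label{test}
\Big|\int_\Omega\lambda ph-\int_\Omega r\Delta\lambda\Big|\le\mu\|\lambda\|_\cV,\qquad\lambda\in\cV.
\end{equation}
First take $\lambda=v_l$. By \eqref{par}, $\|v_l\|_\cV\le K|\Omega|^{1/2}/\kappa+\varepsilon\|v_l\|_{H^1}\le1/M$ for small $\varepsilon$. So \eqref{detect} gives $\|p\|_\cW\le\mu$.

Next, Lemma~\ref{lem:solve} with $q=0$ and the plus sign provides $\lambda$ with
\[
\Delta\lambda=-w^2r,\qquad\|\lambda\|_{X'}\le2\gamma\|r\|_X,\qquad\|\lambda\|_{H^1}\le C\|r\|_X.
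\]
Here $\|\Delta\lambda\|_{X'}=\|r\|_X$ and $2\gamma K\le1/2$. If $\varepsilon C\le1/2$, then $\|\lambda\|_\cV\le\frac32\|r\|_X$. Moreover, $|\int_\Omega\lambda ph|\le2\gamma K\|h\|_X\|p\|_\cW\|r\|_X\le\frac12\mu\|r\|_X$. Thus \eqref{test} yields $\|r\|_X^2\le2\mu\|r\|_X$, and \eqref{A1} follows.
\end{proof}

\subsection{Convex relaxation}

\subsubsection{Exact and robust recovery from one measurement}
We call a solution $u^\dagger\in H^1(\Omega)$ of \eqref{schr} \emph{admissible} if $\|u^\dagger-h\|_X\le\rho$. Given its Cauchy data $(f,g)$, or a noisy version $g^\delta$ of $g$, we solve
\begin{gather}
\min_{F\in\cE_1}\ \|F\|_*\quad\text{s.t.}\quad\Psi F=z(f,g),\tag{$\mathcal P$}\label{P}\\
\min_{F\in\cE_1}\ \|F\|_*+\tfrac12\|\Psi F-z(f,g^\delta)\|_{\cV^*}.\tag{$\mathcal P^\delta$}\label{Pd}
\end{gather}

\begin{theorem}\label{thm:one}
Let $d\ge2$ and $q^\dagger\in\cW_R$. The admissible solutions have nonempty interior in the space of $H^1$ solutions of \eqref{schr}. For each of them, the following holds.
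\begin{enumerate}
\item The condition \eqref{ndsc} holds with $\|W\|\le1/4$, and $F^\dagger=(1,u^\dagger-h)\otimes(1,q^\dagger)$ is the unique solution of \eqref{P}.
\item For every $g^\delta\in H^{-1/2}(\partial\Omega)$, problem \eqref{Pd} has a solution. Every solution has the form $(1,u^\delta-h)\otimes(1,q^\delta)$, and
\[
\|q^\delta-q^\dagger\|_{L^2}+\|u^\delta-u^\dagger\|_{L^2}\le C\|g^\delta-g\|_{H^{-1/2}},
\]
where $C$ depends only on $\Omega$, $\cW$ and $R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:solve} with $q=q^\dagger$, $y=q^\dagger h$ and the minus sign. This gives a solution $u=h+\lambda$ of \eqref{schr} with $\|u-h\|_X\le2\gamma R\|h\|_X\le\rho/4$, which proves the first claim. By the trace inequality,
\begin{equation}\label{noise}
\|z(f,g^\delta)-z(f,g)\|_{\cV^*}\le C\varepsilon^{-1}\|g^\delta-g\|_{H^{-1/2}}.
\end{equation}
By Lemma~\ref{lem:A}, Propositions~\ref{prop:abs} and~\ref{prop:rank} apply with $r^\dagger=u^\dagger-h$. They give (i) and (ii), since the norm of each block of an operator is at most its nuclear norm.
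\end{proof}

\subsubsection{Prescribed boundary data}
Which Dirichlet data are admissible depends on $q^\dagger$. We now show that one need not know them. Choose a linear isomorphism $c\mapsto u_c$ from some $\RR^n$ onto $\cS_N(q^\dagger)$, and let $(f_c,g_c)$ be the Cauchy data of $u_c$. Typically $f_c=\sum_ic_if_i$ and $g_c=\sum_ic_i\Lambda_{q^\dagger}f_i$. Noisy data are a linear map $c\mapsto g_c^\delta$ with
\[
\|g_c^\delta-g_c\|_{H^{-1/2}}\le\delta\big(\|f_c\|_{H^{1/2}}+\|g_c\|_{H^{-1/2}}\big).
\]
The following problem is jointly convex in $(F,c)$:
\begin{equation}\tag{$\mathcal P_N^\delta$}\label{PN}
\min_{F\in\cE_1,\ c\in\RR^n}\ \|F\|_*+\tfrac12\|\Psi F-z(f_c,g_c^\delta)\|_{\cV^*}.
\end{equation}

\begin{theorem}\label{thm:many}
Let $d\ge2$ and let $(f_i)_{i\ge1}$ have dense span in $H^{1/2}(\partial\Omega)$. There is $N_0$ such that, for every $N\ge N_0$, there are $\delta_0,C>0$ for which the following holds for all $q^\dagger\in\cW_R$.
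\begin{enumerate}
\item For $\delta=0$, problem \eqref{PN} has a unique solution $(F,c)$. Here $u_c$ is the orthogonal projection of $h$ on $\cS_N(q^\dagger)$ in $X$, and $F=(1,u_c-h)\otimes(1,q^\dagger)$. The same is true if the penalty is replaced by the constraint $\Psi F=z(f_c,g_c)$.
\item For $\delta\le\delta_0$, problem \eqref{PN} has a solution. For every solution, $F$ has rank one and its block $p$ satisfies $\|p-q^\dagger\|_{L^2}\le C\delta$.
\end{enumerate}
In particular, $\cC_N(q^\dagger)$ determines $q^\dagger$ in $\cW_R$, whether or not $0$ is a Dirichlet eigenvalue.
\end{theorem}

We need the following lemma, which is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:approx}
Let $\varphi$ be a $\gamma$-weight with $\gamma R\le1/2$, and let $h$ be harmonic on $\RR^d$ with $|h|\le e^\varphi$ in $\Omega$. There is $N_0$ such that, whenever $N\ge N_0$ and $\|q\|_{L^\infty}\le R$, some $u\in\cS_N(q)$ satisfies $\|e^{-\varphi}(u-h)\|_{L^2}\le4\gamma R|\Omega|^{1/2}$.
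\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $N_0$ from Lemma~\ref{lem:approx}, and let $u^*=u_{c^*}$ be the projection of $h$ on $\cS_N(q^\dagger)$. By \eqref{par}, $\|u^*-h\|_X\le\rho/2$. Let $V^\delta(c)$ be the minimum in \eqref{PN} for fixed $c$. It is a finite convex function of $c$.

We first compare $V^\delta$ with $V^0$, the same function for exact data. Write $u_c=\tilde f+v$, where $\tilde f$ is the harmonic extension of $f_c$. Then $v\in H_0^1(\Omega)$ and $\Delta v=q^\dagger u_c$, so $\|v\|_{H^1}\le C\|u_c\|_{L^2}$. Since $\tilde f$ lies in a fixed finite-dimensional space, $\|\tilde f\|_{H^1}\le C\|\tilde f\|_{L^2}\le C\|u_c\|_{L^2}$. Hence $\|f_c\|_{H^{1/2}}+\|g_c\|_{H^{-1/2}}\le C\|u_c\|_X$. By \eqref{noise}, there is $C_1$ independent of $q^\dagger$ with
\begin{equation}\label{VV}
2|V^\delta(c)-V^0(c)|\le\|z(f_c,g_c^\delta)-z(f_c,g_c)\|_{\cV^*}\le2C_1\delta\|u_c\|_X.
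\end{equation}

If $u_c$ is admissible, Proposition~\ref{prop:abs} gives
\begin{equation}\label{V0}
V^0(c)=\sqrt{1+\|u_c-h\|_X^2}\,\sqrt{1+\|q^\dagger\|_\cW^2},
\end{equation}
and the minimum is attained only at $L(u_c-h,q^\dagger)$.

Suppose that $u_c$ is not admissible. Then $\|u_c-u^*\|_X\ge\rho/2$. Let $c'$ be the point of the segment $[c^*,c]$ with $\|u_{c'}-h\|_X=\rho$. By Pythagoras' theorem $\|u_{c'}-u^*\|_X\le\rho$, and by \eqref{V0}
\[
V^0(c')-V^0(c^*)\ge\sqrt{1+\rho^2}-\sqrt{1+\rho^2/4}=:\theta\rho .
\]
Convexity gives $V^0(c)-V^0(c^*)\ge\theta\|u_c-u^*\|_X$. Using \eqref{VV} and $\|u^*\|_X\le\|h\|_X$, we get
\[
V^\delta(c)-V^\delta(c^*)\ge(\theta-C_1\delta)\|u_c-u^*\|_X-2C_1\delta\|h\|_X .
\]
The right-hand side is positive for $\delta\le\delta_0$, with $\delta_0>0$ independent of $c$ and $q^\dagger$.

Thus $V^\delta$ attains its minimum, and only in the compact set of those $c$ for which $u_c$ is admissible. For $\delta=0$, claim (i) follows from \eqref{V0}. The minimizer satisfies the constraint, so it is also the only solution of the constrained problem. For (ii), let $(F,c)$ be a solution. Then $F$ minimizes $J_{z(f_c,g_c^\delta)}$, so it has rank one by Proposition~\ref{prop:rank}. Proposition~\ref{prop:abs}(iii) and \eqref{VV} give $\|p-q^\dagger\|_\cW\le48C_1\delta(\|h\|_X+\rho)$.
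\end{proof}

\begin{remark}
The number $N_0$ is not explicit, but success can be checked afterwards. For any $N$, let $(F,c)$ solve the constrained problem with exact data, and suppose that the blocks of $F$ satisfy
\[
\|r\|_X+3\|Z\|_*\le\tfrac45\rho .
\]
Applying \eqref{A1} to $F-L(u_c-h,q^\dagger)$ gives $(1-3\rho)\|u_c-h\|_X\le\|r\|_X+3\|Z\|_*$. So $u_c$ is admissible, and $p=q^\dagger$ by Theorem~\ref{thm:one}. Conversely, for $N\ge N_0$ the test is passed, because its left-hand side is at most $(1+3\rho)\rho/2$.
\end{remark}

\section{Infinite-dimensional unknowns}\label{sec:inf}

\subsection{Problem formulation and lifting}
Let $\cW$ be a separable Hilbert space, continuously embedded in $L^2(\Omega)$ if $d\le3$ and in $L^\infty(\Omega)$ if $d\ge4$. Put $s=1$ in the first case and $s=2$ in the second. Let $\mathcal K$ be a set of potentials that is bounded in both $\cW$ and $L^\infty(\Omega)$. For $d\le3$ we may take $\cW=L^2(\Omega)$ and let $\mathcal K$ be any ball of $L^\infty(\Omega)$. After rescaling the norm of $\cW$, we have $\|q\|_\cW\le\rho$ and $\|q\|_{L^\infty}\le R$ on $\mathcal K$. Fix $K\ge R$ with $\|ab\|_{L^s}\le K\|a\|_{L^2}\|b\|_\cW$.

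For a unit vector $p\in\cW$, apply Proposition~\ref{prop:key} to $\operatorname{span}\{p\}$. We get $a(p)>0$ such that, for every $\gamma$, there are $\varphi,h,v$ as in that proposition with $|\int_\Omega phv|\ge2a(p)$. Since $|hv|\le1$, we also have $|\int_\Omega p'hv|\ge a(p)$ on the set $O(p)=\{p'\in\cW:\|p'-p\|_{L^1}<a(p)\}$, which is open in $\cW$. By separability, a sequence of such sets $O(p_k)$, $k\ge1$, covers the unit sphere of $\cW$. Put
\[
\kappa_k:=\frac{K(1+|\Omega|)}{a(p_k)},\qquad\gamma_k:=\frac{2^{-k}}{160K(1+\kappa_k|\Omega|^{1/2})}.
\]
Let $\varphi_k,h_k,v_k$ correspond to $p_k$ and $\gamma_k$, let $w_k=\kappa_ke^{-\varphi_k}$, and let $N_k$ be the integer given by Lemma~\ref{lem:approx} for $\varphi_k$ and $h_k$.

We take $Y=\cW$, and let $X$ be the space of sequences $r=(r_k)$ with $\|r\|_X^2:=\sum_k\|w_kr_k\|_{L^2}^2<\infty$. The rule $D_k(r\otimes b)=r_kb$ extends linearly and continuously to nuclear operators, with $\|w_kD_kZ\|_{L^s}\le K\|Z\|_*$. We say that $F\in\cE_1$ is \emph{feasible} if, for every $k$, there is $(f,g)\in\cC_{N_k}(q^\dagger)$ such that
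\begin{equation}\label{feas}
\int_\Omega\lambda(ph_k+D_kZ)-\int_\Omega(h_k+r_k)\Delta\lambda=\langle g,\lambda\rangle-\langle\partial_\nu\lambda,f\rangle,\qquad\lambda\in C^\infty(\RR^d).
\end{equation}
The feasible operators form an affine space that is determined by the measurements.

\subsection{Convex relaxation}
\begin{theorem}\label{thm:inf}
For every $q^\dagger\in\mathcal K$, the nuclear norm has a unique minimizer among feasible operators, and this minimizer has the form $(1,r^*)\otimes(1,q^\dagger)$.
\end{theorem}
\begin{proof}
Let $u_k^*\in\cS_{N_k}(q^\dagger)$ minimize $\|w_k(u-h_k)\|_{L^2}$. By Lemma~\ref{lem:approx}, the minimum is at most $2^{-k}\rho/2$. Thus $r^*=(u_k^*-h_k)_k$ satisfies $\|r^*\|_X\le\rho/2$, and $F^*=L(r^*,q^\dagger)$ is feasible.

Let $F$ be feasible, and let $u_k\in\cS_{N_k}(q^\dagger)$ have the Cauchy data appearing in \eqref{feas}. Extend $\xi_k=h_k+r_k-u_k$ by zero. By \eqref{green} and \eqref{feas}, in the sense of distributions on $\RR^d$,
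\[
\Delta\xi_k=(p-q^\dagger)h_k+D_kZ-q^\dagger r_k+q^\dagger\xi_k,
\]
where the right-hand side is extended by zero as well. The estimate \eqref{carl} gives
\[
\|w_k\xi_k\|_{L^2}\le\gamma_kK\big(\kappa_k|\Omega|^{1/2}\|p-q^\dagger\|_\cW+\|Z\|_*+\rho\|r\|_X+\rho\|w_k\xi_k\|_{L^2}\big),
\]
so that $\|w_k\xi_k\|_{L^2}=O(2^{-k})$. Hence $\xi=(\xi_k)_k$ and $r^u:=r-\xi=(u_k-h_k)_k$ belong to $X$. Write
\[
G:=F-L(r^u,q^\dagger)=\blk0{p'}\xi{Z'},\qquad\text{so that}\qquad\Delta\xi_k=p'h_k+D_kZ'\ \text{ in }\RR^d.
\]
If $p'\ne0$, choose $k$ with $p'/\|p'\|_\cW\in O(p_k)$ and test this equation with the harmonic function $v_k$. By H\"older's inequality and $|v_k/w_k|\le1/\kappa_k$,
\[
a(p_k)\|p'\|_\cW\le\Big|\int_\Omega v_kD_kZ'\Big|\le\frac{1+|\Omega|}{\kappa_k}K\|Z'\|_*=a(p_k)\|Z'\|_*.
\]
So $\|p'\|_\cW\le\|Z'\|_*$. Then \eqref{carl} gives $\|w_k\xi_k\|_{L^2}\le2^{-k}\|Z'\|_*$ for every $k$, and therefore $\|p'\|_\cW+\|\xi\|_X\le2\|Z'\|_*$.

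Suppose first that $\|r^u\|_X\le\rho$. Lemma~\ref{lem:point} with $e=0$ gives $\|F\|_*\ge\|L(r^u,q^\dagger)\|_*+\frac1{24}\|G\|_*$. Moreover, $\|r^u\|_X\ge\|r^*\|_X$, with equality only if $r^u=r^*$. Hence $\|F\|_*>\|F^*\|_*$ unless $F=F^*$. In general, apply this to the feasible operator $F^*+\theta(F-F^*)$, for which $r^u$ is replaced by $r^*+\theta(r^u-r^*)$. The latter has norm at most $\rho$ for small $\theta>0$, and the convexity of the nuclear norm concludes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}

\paragraph{Summary.} The source condition of \cite{APS} does not hold in general. The example behind Theorem~\ref{thm:fail} shows the reason: solutions that concentrate near the boundary let the minimizer gain from shrinking the potential, at almost no cost in the interior. With a normalized lifting and a Carleman-weighted norm, the condition holds for every potential in a prescribed ball of a finite-dimensional space, in all dimensions $d\ge2$.

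\paragraph{Number of measurements.} One measurement suffices if it is admissible, and the number $N_0$ of prescribed measurements comes from a compactness argument. We have not bounded $N_0$ in terms of $\cW$ and $R$. We also do not know whether a lifting of this kind can be exact with a single Dirichlet datum chosen independently of the unknown.

\paragraph{Rough potentials in high dimension.} For $d\ge4$, Theorem~\ref{thm:inf} does not cover a full ball of $L^\infty(\Omega)$, because our proof of that case uses \eqref{carl} with $s=1$. Theorem~\ref{thm:inf} also makes no claim about noisy data.

\paragraph{Numerical perspectives.} The weights depend on $R$, and the stability constants may be very large, as the ill-posedness of the problem suggests. We have not tested the method numerically. It would be useful to know whether moderate weights already give exact recovery in practice.

\begin{thebibliography}{99}\small
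\bibitem{AAFS} G.~S. Alberti, N. Aroua, A. Felisi and M. Santacesaria. Improved sample complexity for the Calder\'on problem with finite measurements. arXiv:2612.22476.
\bibitem{APS} G.~S. Alberti, R. Petit and S. Sanna. A convex lifting approach for the Calder\'on problem. arXiv:2507.00645.
\bibitem{APSS} G.~S. Alberti, D. Poletti, S. Sanna and M. Santacesaria. Analytic inverse problems with finitely many random measurements. arXiv:2608.14324.
\bibitem{AS19} G.~S. Alberti and M. Santacesaria. Calder\'on's inverse problem with a finite number of measurements. \emph{Forum Math. Sigma} 7 (2019), e35.
\bibitem{AS22} G.~S. Alberti and M. Santacesaria. Infinite-dimensional inverse problems with finite measurements. \emph{Arch. Ration. Mech. Anal.} 243 (2022), 1--31.
\bibitem{AV} G. Alessandrini and S. Vessella. Lipschitz stability for the inverse conductivity problem. \emph{Adv. in Appl. Math.} 35 (2005), 207--241.
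\bibitem{BIY} E. Bl{\aa}sten, O.~Yu. Imanuvilov and M. Yamamoto. Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials. \emph{Inverse Probl. Imaging} 9 (2015), 709--723.
\bibitem{Buk} A.~L. Bukhgeim. Recovering a potential from Cauchy data in the two-dimensional case. \emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.
\bibitem{BO} M. Burger and S. Osher. Convergence rates of convex variational regularization. \emph{Inverse Problems} 20 (2004), 1411--1421.
\bibitem{Cal} A.~P. Calder\'on. On an inverse boundary value problem. In \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980, 65--73.
\bibitem{CSV} E.~J. Cand\`es, T. Strohmer and V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. \emph{Comm. Pure Appl. Math.} 66 (2013), 1241--1274.
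\bibitem{CAPT} D. Cifuentes, S. Agarwal, P.~A. Parrilo and R.~R. Thomas. On the local stability of semidefinite relaxations. \emph{Math. Program.} 193 (2022), 629--663.
\bibitem{FD} Z. Fang and L. Demanet. Lift and relax for PDE-constrained inverse problems in seismic imaging. arXiv:2006.16492.
\bibitem{Hah} P. H\"ahner. A periodic Faddeev-type solution operator. \emph{J. Differential Equations} 128 (1996), 300--308.
\bibitem{Har19} B. Harrach. Uniqueness and Lipschitz stability in electrical impedance tomography with finitely many electrodes. \emph{Inverse Problems} 35 (2019), 024005.
\bibitem{Har23} B. Harrach. The Calder\'on problem with finitely many unknowns is equivalent to convex semidefinite optimization. \emph{SIAM J. Math. Anal.} 55 (2023), 5666--5684.
\bibitem{Har26} B. Harrach. A fully globalized solver for discretized inverse elliptic coefficient problems with exact data. arXiv:2609.03631.
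\bibitem{IUY} O.~Yu. Imanuvilov, G. Uhlmann and M. Yamamoto. The Calder\'on problem with partial data in two dimensions. \emph{J. Amer. Math. Soc.} 23 (2010), 655--691.
\bibitem{single} \emph{Inverse problems with a single random measurement}. Preprint, arXiv:2612.13517.
\bibitem{KLZ} M.~V. Klibanov, J. Li and W. Zhang. Convexification of electrical impedance tomography with restricted Dirichlet-to-Neumann map data. \emph{Inverse Problems} 35 (2019), 035005.
\bibitem{SU} J. Sylvester and G. Uhlmann. A global uniqueness theorem for an inverse boundary value problem. \emph{Ann. of Math.} 125 (1987), 153--169.
\bibitem{ZZH} K. Zhu, M. Zhong and B. Harrach. Global convex recovery of inclusion conductivities in electrical impedance tomography from finitely many electrodes. arXiv:2612.40032.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:approx}}\label{app}
Suppose that the claim fails for some $N_n\to\infty$ and $q_n$ with $\|q_n\|_{L^\infty}\le R$. After passing to a subsequence, $q_n\to q$ weakly-$*$ in $L^\infty(\Omega)$, and $\|q\|_{L^\infty}\le R$. Consider $T_n=\Delta-q_n$ and $T=\Delta-q$ as operators from $H^1(\Omega)$ to $H^{-1}(\Omega)$. Multiplication by $q_n$ converges to multiplication by $q$ in the weak operator topology of $L^2(\Omega)$, and the embeddings $H^1\subset L^2\subset H^{-1}$ are compact. Hence $T_n\to T$ in operator norm.

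Let $E_N$ be the closed subspace of $H^1(\Omega)$ of functions with trace in $\operatorname{span}\{f_1,\dots,f_N\}$. These spaces contain $H_0^1(\Omega)$, increase with $N$, and have dense union. By Lemma~\ref{lem:solve}, the range of $T$ contains $L^2(\Omega)$, so $\bigcup_NT(E_N)$ is dense in $H^{-1}(\Omega)$. By the Fredholm alternative, $T(H_0^1(\Omega))$ is closed and has finite codimension. Passing to the finite-dimensional quotient, we see that $T(E_{N'})=H^{-1}(\Omega)$ for some $N'$. Consequently, for large $n$ the operators $T_n|_{E_{N'}}$ have right inverses $R_n$ with uniformly bounded norms.

Lemma~\ref{lem:solve} with $y=qh$ gives $u\in H^1(\Omega)$ with $Tu=0$ and $\|e^{-\varphi}(u-h)\|_{L^2}\le2\gamma R|\Omega|^{1/2}$. Choose $u_n\in E_{N_n}$ with $u_n\to u$ in $H^1(\Omega)$. Then $T_nu_n\to0$. For large $n$, the functions $u_n-R_nT_nu_n$ belong to $\cS_{N_n}(q_n)$, and they converge to $u$ in $H^1(\Omega)$. They eventually satisfy the bound in the lemma, which contradicts the choice of $q_n$ and $N_n$. \qed

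\end{document}
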